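\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{lem0}[thm0]{Lemma}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
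\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\rbar}{\overline r}
\newcommand{\chibar}{\overline\chi}
\newcommand{\Xbar}{\overline X}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Lbar}{\overline\Lambda}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Rt}{R^{\triangle}}

\title{Ordinary representations without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Beyond $\GL_2(\Qp)$, the representations that should figure in a mod $p$ Langlands correspondence are mostly accessible as Hecke eigenspaces $\pi$ in spaces of automorphic forms. A first piece of such an eigenspace is its ordinary part $\pi^{\ord}$, the largest subrepresentation built from subquotients of principal series. Breuil and Herzig \cite{BH} studied it for definite unitary groups. They assume that $p$ is totally split and that the Galois representation is upper triangular at $p$, with diagonal characters satisfying $\chibar_i\chibar_j^{-1}\notin\{1,\omega^{\pm1}\}$ on inertia. Their main theorem \cite[Thm.\ 4.4.7]{BH} is an essential injection into $\pi^{\ord}$ of the summands of a local representation $\Pi(\rhobar)^{\ord}$, taken with unknown multiplicities $d_w$. They conjecture that it is onto and that the $d_w$ are equal. Enns \cite{En} proved the second statement at a well-chosen level, under a stronger genericity assumption. Hauseux \cite{Ha1}, \cite{Ha2} computed the extensions between principal series and characterized $\Pi(\rhobar)^{\ord}$.

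In this paper we remove the genericity assumption altogether, and we allow local fields other than $\Qp$. For those fields we determine the whole of $\pi^{\ord}$ at minimal level.

Two new phenomena appear. When $\chibar_i=\chibar_j$, the flags stable under $\rhobar$ can move in families. When $\chibar_i=\chibar_{i+1}\omega$, the principal series is reducible and $\pi^{\ord}$ depends on the extension classes in $\rhobar$. We treat both by starting from the universal lift of $\rhobar$. Let $R$ be the lifting ring and $X$ the scheme of flags stable under the universal lift. The tensor product $L^{\otimes}$ of the fundamental representations, which guides the construction of \cite{BH}, gives an ample line bundle on $X$. Let $\cL$ be its $[K:\Qp]$-th power, $K$ being the local field. The Pontryagin dual $V$ of $H^0(X,\cL)/\varpi$ is a smooth representation of the diagonal torus $T$. For each simple root $\alpha=(i,i+1)$, the locus $\chi_i=\chi_{i+1}\varepsilon$ in $X$ defines a subspace $V^\alpha\subseteq V$, and we set
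$$\Pi(\rhobar):=\Big(\Ind_{B^-}^GV\Big/\sum_\alpha\Ind_{P_\alpha^-}^GV^\alpha\Big)[\m_R].$$
This is a representation of finite length. If $\cB$ is the variety of flags stable under $\rhobar$, we can twist $\cL$ by a class $\nu$ in the finite group $H^1_{\text{\'et}}(\cB,\mu_2)$. This gives a variant $\Pi(\rhobar)_\nu$.

Let $F/F^+$ be a CM extension, unramified at all finite places and split at the places above $p$. Let $\mathbf G/F^+$ be a definite unitary group in $n$ variables, quasi-split at all finite places. Then $G:=\mathbf G(F^+\otimes\Qp)=\prod_{v|p}\GL_n(K_v)$ with $K_v:=F^+_v$. For $\rbar:\Gal(\overline F/F)\to\GL_n(k)$, let $\rbar_p$ be the family of its restrictions to the Galois groups of the $K_v$. Let $\pi$ be the eigenspace of $\rbar$ in the mod $p$ automorphic forms on $\mathbf G$ of minimal level away from $p$ (\S\ref{set}). Our main result is the following (see \S\ref{final}).

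\begin{thm0}\label{main}
Assume:
\begin{enumerate}
\item[\rm(i)] $\rbar$ is modular and ordinary;
\item[\rm(ii)] $\rbar|_{\Gal(\overline F/F(\zeta_p))}$ is absolutely irreducible and $p>2n+2$;
\item[\rm(iii)] $[F(\zeta_p):F]>n$, and $\zeta_p\notin K_v$ for all $v|p$.
\end{enumerate}
Then for some $\nu\in H^1_{\text{\rm\'et}}(\cB,\mu_2)$ there is an essential injection
$$\Pi(\rbar_p)_\nu\hookrightarrow\pi^{\ord}.$$
Its image is the largest subrepresentation of $\pi$ that is a subquotient of $\Ind_{B^-}^GU$ for some finite-dimensional $U$. If no $K_v$ is equal to $\Qp$, the injection is an isomorphism.
\end{thm0}

Nothing is assumed about the diagonal characters or the extension classes of $\rbar_p$. Condition (iii) follows from (ii) when $p$ is unramified in $F$. The class $\nu$ can be dropped if each $\rbar_v$ is semisimple, or multiplicity free, or has a single constituent, and also if $n\le3$ (Lemma \ref{nu}). In the situation of \cite{BH} one recovers their theorem, at minimal level, with all $d_w$ equal to $1$ (Remark \ref{last}). At the other extreme, if $\rbar_v$ has distinct diagonal characters $1,\omega^{-1},\dots,\omega^{1-n}$, then $\pi^{\ord}$ involves every generalized Steinberg representation and determines the $n-1$ extension classes above the diagonal up to scalars (Example \ref{exst}).

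The theorem falls short of a full non-generic version of the conjecture of \cite{BH} in three respects. The level is minimal. We do not know whether $\nu$ can always be dropped. Finally, when some $K_v$ is $\Qp$, we do not describe the cokernel of the injection.

The proof has three parts. In section \ref{flags} we show that $X$ is a local complete intersection, regular in codimension $2$, with canonical bundle $\cL^{\otimes2}$. By purity, a self-dual Cohen--Macaulay module of rank one is then the module of sections of a twist of $\cL$. In section \ref{reps} we prove the following result (see Corollary \ref{block}), which may be of independent interest.

\begin{thm0}\label{second}
Assume $p>\max(n,3)$ and $\zeta_p\notin K_v$ for all $v$. Every smooth representation of $G$ of finite length whose constituents are generalized Steinberg representations is a subquotient of $\Ind_{B^-}^GU$ for some finite-dimensional $U$. The category of these representations is the category of modules of finite length over an explicit order in a matrix ring of size $2^{|\Delta|}$, where $\Delta$ is the set of simple roots.
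\end{thm0}

In section \ref{lg} we compute the module over this order that is defined by the patched space of automorphic forms.

Identifying a patched module from its self-duality is an idea of Manning \cite{Ma}. For $n=2$, the singularities of ordinary deformation rings were studied by Snowden \cite{Sn}, and their effect on multiplicities by Calegari and Geraghty \cite[Thm.\ 4.8]{CG}. The scheme $X$ comes from \cite{Ge}, and the shape of our answer is in line with the conjectures of \cite{EGH}. For $\GL_2(\Qp)$, with fixed central character, Theorem \ref{second} is contained in the work of Pa\v sk\=unas \cite[\S10]{Pa}. Example \ref{exst} is a mod $p$ counterpart of the simple $\cL$-invariants of Breuil and Ding \cite{Di}.

We end with some notation. The coefficient field $E/\Qp$ is finite and large enough, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. We write $\varepsilon$ for the cyclotomic character, $\omega$ for its reduction and $(\cdot)^\vee$ for the Pontryagin dual. Uniformizers correspond to geometric Frobenius elements. In $G$ we have the upper and lower triangular subgroups $B$ and $B^-$, the diagonal torus $T$ and the simple roots $\Delta$. For $J\subseteq\Delta$, the standard parabolic subgroup is $P_J=L_JN_J$, its opposite is $P_J^-=L_JN_J^-$, and the derived subgroup of $L_J$ is $L_J'$. A subscript $0$ denotes integral points, and $T_1$ is the pro-$p$ Sylow subgroup of $T_0$. We put $f_v:=[K_v:\Qp]$, and $f_\alpha:=f_v$ if $\alpha$ is a root of the factor $v$. Induction is smooth and unnormalized, and $\Ord_P$ is Emerton's functor of ordinary parts \cite{Em}.

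\section{The scheme of invariant flags}\label{flags}

We define $X$, study its singularities, and classify the self-dual modules of rank one on its image. In this section and the next, $(K_v)_v$ is any finite family of $p$-adic fields not containing $\zeta_p$, and $p>\max(n,3)$.

\subsection{Definition of the scheme $X$}\label{defX}

We introduce the geometric objects and state their main properties.

Let $\rhobar=(\rhobar_v)_v$ be a family of upper triangular $n$-dimensional representations over $k$ of the absolute Galois groups of the $K_v$. Let $R$ be the completed tensor product of their universal lifting rings. For a smooth character $\psi:T\to k^\times$, let $\widetilde\psi=\otimes_{v,i}\widetilde\psi_{v,i}:T\to\Lambda_\psi^\times$ be its universal deformation. The ring $\Lambda_\psi$ is formally smooth over $\cO$. We regard $\chi_{v,i}:=\widetilde\psi_{v,i}\varepsilon^{1-i}$ as a Galois character, with reduction $\chibar_{v,i}$.

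Put $\Delta_\psi:=\{\alpha\in\Delta:\psi\circ\alpha^\vee=1\}$. Thus $(i,i+1)$ lies in $\Delta_\psi$ when $\chibar_i=\chibar_{i+1}\omega$. For $\alpha\in\Delta_\psi$, the condition $\widetilde\psi\circ\alpha^\vee=1$ defines an ideal
$$\fa_\alpha=(t_\alpha,z_\alpha)\subseteq\Lambda_\psi .$$
Here $t_\alpha$ is a sequence of $f_\alpha$ elements coming from a basis of the principal units, and $z_\alpha$ comes from a uniformizer. Together, all these elements form part of a regular system of parameters. We write $t_J:=(t_\alpha)_{\alpha\in J}$ and $\fa_J:=\prod_{\alpha\in J}\fa_\alpha$.

Let $X_\psi$ be the projective scheme over $R\hot\Lambda_\psi$ of families of complete flags $(\mathcal F_{v,i})$, stable under the universal lifts, such that the Galois group acts on $\ell_{v,i}:=\mathcal F_{v,i}/\mathcal F_{v,i-1}$ by $\chi_{v,i}$. We set
$$X:=\coprod_\psi X_\psi,\qquad\cL:=\bigotimes_{v,i}(\det\mathcal F_{v,i})^{-f_v}.$$
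The values of the $\chi_{v,i}$ are eigenvalues of the universal lifts, so $X$ is projective over $R$. Its closed fibre is, up to nilpotents, the variety $\cB$ of flags stable under $\rhobar$. We use the following closed subschemes:
\begin{itemize}
\item $\Xbar$ is defined by $\varpi=0$;
\item $\Xbar_\alpha\subseteq\Xbar$ is defined by $\fa_\alpha$ (and does not meet $X_\psi$ if $\alpha\notin\Delta_\psi$);
\item $D$ is the union of the loci $\chi_{v,i}=\chi_{v,j}$ for $i\neq j$;
\item for $J\subseteq\Delta_\psi$, $X^0_{\psi,J}$ is the closure in $X_\psi$ of the locus where $\widetilde\psi|_{T_1}=1$ and $z_\alpha\ne0$ for all $\alpha\in J$.
\end{itemize}
Finally, let $d:=\sum_v\big(n^2+f_v\frac{n(n+1)}2\big)$ and $d^0:=d-n\sum_vf_v$.

\begin{prop}\label{geom}
\textup{(i)} The scheme $X$ is a local complete intersection, flat over $\cO[[T_1]]$, with canonical bundle $\cL^{\otimes2}$. The scheme $\Xbar$ has pure dimension $d$, and its singular locus has codimension at least $3$.\\
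\textup{(ii)} Each $\Xbar_\alpha$ is Cohen--Macaulay of pure dimension $d-f_\alpha$. The locus $D$ meets $\Xbar$, and each $\Xbar_\alpha$, in codimension at least $2$.\\
\textup{(iii)} The locus in $X^0_{\psi,J}$ where $\varpi$ and the $z_\alpha$, $\alpha\in J$, vanish has dimension at most $d^0-|J|$.
\end{prop}

The next two subsections prove this. We give the proof for a single field $K$ of degree $f$. In general the cone $Z$ below is a product of such cones, and codimensions add.

\subsection{Local equations}\label{eqs}

We reduce to a cone defined by quadrics. Fix $\psi$ with $X_\psi\neq\varnothing$.

Let $\Gamma$ be the absolute Galois group of $K$. Put $H^a_{ij}:=H^a(\Gamma,\chibar_i\chibar_j^{-1})$, of dimension $h^a_{ij}$. Then $h^1_{ij}=f+h^0_{ij}+h^2_{ij}$, and $h^2_{ij}$ is $1$ if $\chibar_i=\chibar_j\omega$ and $0$ otherwise.

Let $C=\Gal(K'/K)$ be the abelian group of order prime to $p$ cut out by $\omega$ and the $\chibar_i$. All lifts of $\rhobar$ factor through the Galois group $\overline\Gamma$ over $K$ of the maximal $p$-extension of $K'$. This group is a semidirect product of a pro-$p$ group by $C$, and the characters of $C$ have the same cohomology for $\overline\Gamma$ as for $\Gamma$ \cite[\S VII.5]{NSW}. By the usual presentation of a basic algebra, $k[[\overline\Gamma]]$ is the quotient of a completed path algebra. The vertices are the characters of $C$, the arrows are dual to a basis of the groups $\Ext^1$, and the relations are dual to a basis of the groups $\Ext^2$. The quadratic parts of the relations are dual to the cup product. As $\cO[[\overline\Gamma]]$ is $\cO$-flat, this presentation lifts to $\cO$.

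An upper triangular representation of the path algebra, on which $C$ acts diagonally, is therefore given by diagonal entries $s_i$ with $f+1$ coordinates and entries $x_{ij}$, $i<j$, with $h^1_{ij}$ coordinates. Since $\omega\ne1$ there is no diagonal relation, and the $s_i$ are coordinates on $\Lambda_\psi$. There is one equation $r_{ij}\in\Lambda_\psi[x]$ for each $i<j$ with $h^2_{ij}=1$. We put
$$Y:=\Spec\Lambda_\psi[x]/(r_{ij}).$$
A lift of $\rhobar$ can be conjugated so that it is constant on $C$. A flag of type $\psi$ stable under $C$ is a point of the product $\mathrm{Fl}_C$ of the flag varieties of the isotypic components. So the completed local ring of $X_\psi$ at a closed point is formally smooth over a completed local ring of $Y$. The relative dimension is $(n^2-\sum_{i,j}h^0_{ij})+\dim\mathrm{Fl}_C$. This number equals $d-e$, where
$$e_0:=\sum_{i<j}(h^1_{ij}-h^2_{ij}),\qquad e:=e_0+n(f+1).$$

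Give $x_{ij}$ the degree $j-i$ and $\Lambda_\psi$ the degree $0$. The $r_{ij}$ are homogeneous, and so are all the closed subsets of $Y\otimes k$ that we consider. Their irreducible components thus contain the point $s=x=0$, and we can bound their dimensions on the tangent cone there. The tangent cone of $Y\otimes k$ lies in the cone $Z$ of all $s_i\in H^1(\Gamma,k)$ and $x_{ij}\in H^1_{ij}$ such that
\begin{equation}\label{quad}
q_{ij}:=(s_i-s_j)\cup x_{ij}+\sum_{i<l<j}x_{il}\cup x_{lj}=0\quad\text{in }H^2_{ij}\qquad(i<j).
\end{equation}

Let $\alpha=(i,i+1)\in\Delta_\psi$. Then $r_{i,i+1}$ is a linear form in $x_{i,i+1}$. Its coefficients lie in $\fa_\alpha$, because by Kummer theory every class in $H^1(\Gamma,\omega)$ lifts to $H^1(\Gamma,\cO(\varepsilon))$. On the locus $\widetilde\psi|_{T_1}=1$ we can therefore write $r_{i,i+1}=z_\alpha x_\alpha$, with $x_\alpha$ linear in $x_{i,i+1}$. Up to a unit, the initial form of $x_\alpha$ is $u\cup x_{i,i+1}$, where $u\in H^1(\Gamma,k)$ is a nonzero unramified class. For $\alpha\in J$, the form $x_\alpha$ vanishes on $X^0_{\psi,J}$.

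\subsection{Dimension estimates}

We bound the fibres of $Z$ and prove Proposition \ref{geom}. We keep the notation of \S\ref{eqs}.

Let $s=(s_i)$ be a point with coordinates in $\overline k$ and $Z_s$ the fibre of $Z$ above it. The relation $s_i=s_j$ divides $\{1,\dots,n\}$ into \emph{classes}, and we write $n-c(s)$ for their number. Let $J$ be a set of indices $i$ with $\chibar_i=\chibar_{i+1}\omega$ and $s_i=s_{i+1}$. Define $Z_{s,J}\subseteq Z_s$ by the equations $u\cup x_{i,i+1}=0$ for $i\in J$.

\begin{lem}\label{fibre}
We have $\dim Z_{s,J}\le e_0+c(s)-|J|$. If $J=\varnothing$ and equality holds, then $\chibar_i=\chibar_j\omega$ whenever $i<j$ are consecutive elements of a class.
\end{lem}
\begin{proof}
Step 1: We reduce to $s=0$.\\
By homogeneity we may replace the equations of $Z_{s,J}$ by their terms of lowest order in $x$. If $s_i\neq s_j$ and $h^2_{ij}=1$, this gives a nontrivial linear condition on $x_{ij}$. Now set $x_{ij}=0$ whenever $s_i\ne s_j$. This lowers the dimension by at most $\sum_{s_i\ne s_j}(h^1_{ij}-h^2_{ij})$. What remains is a product, over the classes, of varieties of the form $Z_{0,J}$.

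\noindent
Step 2: We express the number of points by Gauss sums.\\
Let $s=0$ and work over a finite extension $\mathbb F_q$ of $k$. Let $\mathfrak y$ be the space of matrices supported on the pairs $i<j$ with $\chibar_i=\chibar_j\omega$, the pairs $(i,i+1)$ with $i\in J$ being excluded. For $\xi\in\mathfrak y^*$, consider the quadratic form $Q_\xi:=\sum\xi_{ij}q_{ij}$ on the space defined by the $|J|$ linear equations. Orthogonality of additive characters gives
\begin{equation}\label{gauss}
|Z_{0,J}(\mathbb F_q)|\le q^{e_0}\sum_{\xi\in\mathfrak y^*}q^{-\rk(Q_\xi)/2}.
\end{equation}

\noindent
Step 3: We bound the rank of $Q_\xi$.\\
In the corner $(\xi_{ij})_{i<l<j}$, let $A_l$ be the submatrix where $\chibar_j=\chibar_l$ and $B_l$ the submatrix where $\chibar_i=\chibar_l$. Let $A'_l$ be $A_l$ with the row $l-1$ deleted if $l-1\in J$. Let $B'_l$ be $B_l$ with the column $l+1$ deleted if $l\in J$. Write $a,b,a',b'$ for the sums over $l$ of the ranks of these four matrices.

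We have $Q_\xi(x)=\beta(x,x)$, where $\beta=\sum_l\beta_l$ and
$$\beta_l(x,y):=\sum_{i<l<j}\xi_{ij}\,x_{il}\cup y_{lj}.$$
The form $\beta_l$ is a direct sum indexed by the value of $\chibar_j$. Since $\omega\neq1$, the matrices $A_l$ and $B_l$ belong to different summands. By Tate duality these summands have ranks $f\rk A_l+\rk A'_l$ and $f\rk B_l+\rk B'_l$.

Choose subspaces $X_l$ of the $l$-th column and $Y_l$ of the $l$-th row that are of dimension $\rk\beta_l$ and in perfect duality under $\beta_l$. For $x\in X_l$ and $y\in Y_{l'}$, we have $\beta(x,y)=0$ unless $l'=l$, and $\beta(y,x)=0$ unless $l'<l$. So the polar form of $Q_\xi$ is block triangular and nondegenerate on $\bigoplus X_l\times\bigoplus Y_l$. Hence $\rk Q_\xi\ge a+a'+b+b'$.

\noindent
Step 4: We sum over double cosets, as in the character theory of \cite{An}.\\
Let $\mathcal U$ be the group of upper unitriangular matrices supported on the pairs with $\chibar_i=\chibar_j$. It acts on $\mathfrak y$, hence on $\mathfrak y^*$, by left and by right multiplication. On $\xi$, these actions add multiples of a row to later rows and multiples of a column to earlier columns, so they preserve $a,b,a',b'$. The two one-sided orbits of $\xi$ are affine spaces of dimensions $b'$ and $a'$. A two-sided orbit therefore has at most $q^{a'+b'}$ elements, and contributes at most $q^{-(a-a')/2-(b-b')/2}$ to the sum in \eqref{gauss}.

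By Gaussian elimination, each orbit contains a matrix with at most one nonzero entry in each row and each column. Let $m$ be the number of these entries. Exactly $a-a'$ of them lie in the rows $i\in J$, and exactly $b-b'$ in the columns $i+1$ with $i\in J$. So $m-(a-a')$ and $m-(b-b')$ are both at most $n-1-|J|$. There are fewer than $q^m+1$ such matrices with given support. The sum in \eqref{gauss} is thus $O(q^{n-1-|J|})$, and the Lang--Weil estimates give the inequality. For $J=\varnothing$, equality requires $m=n-1$, that is, $\chibar_i=\chibar_{i+1}\omega$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Step 1: We prove flatness and (iii), and compute the canonical bundle.\\
The condition $\widetilde\psi|_{T_1}=1$ confines each $s_i$ to the line spanned by $u$. The points $s$ of this kind with $c(s)=c$ form a set of dimension $n-c$. By Lemma \ref{fibre}, the locus of $Y\otimes k$ corresponding to (iii) has dimension at most $e_0+n-|J|$. This proves (iii). For $J=\varnothing$, it shows that the $r_{ij}$ and a regular system of parameters of $\cO[[T_1]]$ form a regular sequence. So $X$ is a local complete intersection, flat over $\cO[[T_1]]$, and $\Xbar$ has pure dimension $d$.

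The scheme $\Xbar_\alpha$ lies in the locus $t_\alpha=0$, which has dimension $d-f$. It is obtained by adding $f+1$ equations and dropping $r_{i,i+1}$. So it is a local complete intersection of pure dimension $d-f$.

We compute the canonical bundle by adjunction from $\mathrm{Fl}_C$. For $i<j$, the line bundle $\ell_i\ell_j^{-1}$ occurs $h^0_{ij}$ times in the cotangent bundle of $\mathrm{Fl}_C$. It occurs $h^1_{ij}$ times in the bundle of arrows preserving the flag, and $h^2_{ij}$ times in the bundle of equations. As $\bigotimes_i\ell_i$ is trivial, we find
$$\omega_X\cong\bigotimes_{i<j}(\ell_i\ell_j^{-1})^{h^0_{ij}-h^1_{ij}+h^2_{ij}}=\bigotimes_{i<j}(\ell_i\ell_j^{-1})^{-f}\cong\cL^{\otimes2}.$$

\noindent
Step 2: We prove the statements about $D$.\\
The set of all $s$ with $c(s)=c$ has codimension $(f+1)c$. So the part of $Z$ above it has dimension at most $e-fc$. The locus $D$ corresponds to those $s$ for which some class contains two indices with the same residual character. This forces $c\ge1$, and $c\ge2$ on $\Xbar_\alpha$. We need the bounds $e-2$ and $e-f-2$ respectively. They hold unless $f=1$ and $c$ takes its smallest value. In that case the class in question has at most three elements and $\omega^2\neq1$. The last part of Lemma \ref{fibre} then lowers the bound by one, which is enough.

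\noindent
Step 3: We bound the singular locus.\\
Its tangent cone lies in the locus $Z'\subseteq Z$ where the Jacobian matrix of \eqref{quad} does not have full rank. Fix $s$, put $c=c(s)$, and consider the graph whose edges are the pairs $i<j$ with $h^2_{ij}=1$ and $s_i=s_j$. It has no triangle, because $\omega\ne1$. If it has a cycle, then $c\ge3$ and the bound $e-fc$ suffices.

Suppose it is a forest. It then has at most $c$ edges. For each edge $\epsilon$ choose $h_\epsilon\in H^1(\Gamma,\overline k)$. There is a direction in the $s$-space that changes $s_i-s_j$ by $h_\epsilon$ along $\epsilon$ and by $0$ along the other edges. For each remaining equation $q_{ij}$, choose a direction in $H^1_{ij}$ that is not orthogonal to $s_i-s_j$. The minor of the Jacobian matrix given by these directions has lowest term $\prod_\epsilon(h_\epsilon\cup x_\epsilon)$ in $x$, up to a nonzero constant.

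So $Z'\cap Z_s$ is empty if there is no edge. Otherwise, at each point of its tangent cone some $x_\epsilon$ vanishes, and the linear equations of Step 1 of Lemma \ref{fibre} hold. Hence $\dim(Z'\cap Z_s)\le e_0+c-(f+1)$. As $s$ varies, we get a dimension of at most $e-fc-f-1\le e-3$.
\end{proof}

\subsection{Self-dual modules}

We show that self-duality determines a module of rank one up to a finite ambiguity.

Let $\Rt$ be the image of $\prod_\psi R\hot\Lambda_\psi$ in $H^0(X,\cO_X)$. It is finite over $R$. Away from $D$, a stable flag is determined by its characters. So $X\to\Spec\Rt$ is a proper monomorphism there, hence an isomorphism. Let $\Omega$ be the regular locus of $X\setminus D$. By Proposition \ref{geom}, its complement has codimension at least $2$ both in $X$ and in $\Spec\Rt$.

By proper base change, $H^1_{\text{\'et}}(X,\mu_2)=H^1_{\text{\'et}}(\cB,\mu_2)$. A class $\nu$ in this group defines a line bundle on $X$ with trivial square. We denote its tensor product with $\cL$ by $\cL_\nu$, and we set
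$$\cM_\nu:=H^0(X,\cL_\nu).$$

\begin{prop}\label{rigid}
Let $M$ be a maximal Cohen--Macaulay $\Rt$-module that is invertible on $\Omega$, and put $M^*:=\Hom(M,\omega_{\Rt})$. Then $\End(M)$ is a product of domains. If $M[1/p]\cong M^*[1/p]$, then $M\cong\cM_\nu$ for some $\nu$.
\end{prop}
\begin{proof}
For reasons of depth, $M=H^0(\Omega,M)$. So $\End(M)=H^0(\Omega,\cO_\Omega)$, which proves the first claim.

Each connected component of $X$ has a connected and normal, hence integral, special fibre. After multiplying by a power of $\varpi$ on each component, the given isomorphism thus extends to an isomorphism $M\cong M^*$ on $\Omega$. So $M\otimes\cL^{-1}$ has trivial square on $\Omega$, and comes from an \'etale double cover of $\Omega$.

Purity of \'etale covers holds for regular local rings of dimension $\ge2$ and for complete intersections of dimension $\ge3$ \cite[X.3.3, X.3.4]{SGA2}. By Proposition \ref{geom} the cover extends to $X$. If $\nu$ is its class, then $M=H^0(\Omega,\cL_\nu)=H^0(X,\cL_\nu)$.
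\end{proof}

\begin{lem}\label{nu}
Suppose that $n\le3$. Alternatively, suppose that each $\rhobar_v$ is a direct sum of representations with no constituent in common, each of which is multiplicity free or has a single constituent. Then $\cL_\nu\cong\cL$ for all $\nu$.
\end{lem}
\begin{proof}
It suffices to show $H^1(\cB_{\overline k},\mu_2)=0$, for then $\nu$ comes from the semilocal ring $H^0(X,\cO_X)$. By the K\"unneth formula we may consider one $\rhobar_v$. If it is multiplicity free, $\cB$ is finite. If it has a single constituent, $\cB$ maps onto the projective space of its socle, with fibres of the same kind. By induction and the Leray spectral sequence, $\cB_{\overline k}$ is then connected with trivial $H^1$. For a direct sum as in the statement, $\cB$ is a disjoint union of products of such varieties. In the remaining case with $n=3$, it is a disjoint union of closed subsets of $\mathbb P^1$.
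\end{proof}

\section{The $G$-representation $\Pi(\rhobar)$}\label{reps}

We describe the category generated by the generalized Steinberg representations, and then construct $\Pi(\rhobar)$.

\subsection{Preliminaries on principal series}\label{prel}

We recall some known facts and prove two lemmas.

Let $L$ be a standard Levi subgroup of $G$, with simple roots $\Delta_L$. We keep the names $B^-$, $P_J$, $N_J$ for the intersections of these groups with $L$. The constituents of $\Ind_{B^-}^L1$ are the generalized Steinberg representations
$$\Sp_J:=\Ind_{P_J^-}^L1\Big/\sum_{I\supsetneq J}\Ind_{P_I^-}^L1\qquad(J\subseteq\Delta_L),$$
each occurring once. Thus $\Sp_\varnothing=\St$ and $\Sp_{\Delta_L}=1$. Let $\cC_L$ be the category of smooth representations of $L$ over $k$ of finite length whose constituents are of this form.

For a character $\psi$ of $T$, put $P=P_{\Delta_\psi}$ and $L=L_{\Delta_\psi}$. Then $\psi$ extends to $L$, and the constituents of $\Ind_{B^-}^G\psi$ are the representations $\Ind_{P^-}^G(\Sp_J\otimes\psi)$. They determine $\psi$ \cite{He}. The functor $\Ind_{P^-}^G(\cdot\otimes\psi)$ on $\cC_L$ is exact and fully faithful, and it preserves irreducibility. So its essential image is stable under subquotients.

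\begin{lem}\label{exact}
\textup{(i)} If no $K_v$ is $\Qp$, then $H^1\!\Ord_{P_J}$ vanishes on every subquotient of a principal series.\\
\textup{(ii)} For any $K_v$, the functors $\Ord_{P_J}$ and $(\cdot)_{N_J^-}$ are exact from $\cC_L$ to $\cC_{L_J}$.
\end{lem}
\begin{proof}
By \cite{Em}, $H^i\!\Ord_{P_J}$ is a localization of $H^i(N_{J,0},\cdot)$. For $i=\delta:=\dim_{\Qp}N_J$, it is a twist of the functor of $N_J$-coinvariants. The graded pieces of the Bruhat filtration of a principal series are irreducible under $B$ \cite{Vi}. So any subquotient is, as a $B$-representation, a successive extension of some of them.

By \cite[\S2.3]{Ha2} and the K\"unneth formula, each such piece contributes to $H^i\!\Ord_{P_J}$ in only one degree. This degree is the $\Qp$-dimension of the stabilizer in $N_J$ of a point of the cell, which is never $1$ in case (i).

For $\Ind_{B^-}^L1$, the centre of $L_J$ acts on this contribution by $\omega^{-1}\circ\gamma$, where $\gamma$ is the sum of the roots of the stabilizer. The sums occurring in degrees $0$ and $1$ differ by one root of $N_J$, and so do those in degrees $\delta-1$ and $\delta$. Since $\omega\ne1$, the two corresponding connecting maps vanish. This gives the exactness in (ii), as $P_J^-$ is conjugate to a standard parabolic subgroup. Both functors send $\Ind_{B^-}^L1$ to $\Ind_{B^-}^{L_J}1$, so they take values in $\cC_{L_J}$.
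\end{proof}

By \cite{AHV}, $\Ord_{P_J}\Sp_I$ is $\Sp_I$ if $I\subseteq J$ and zero otherwise. Likewise $(\Sp_I)_{N_J^-}$ is $\Sp_{I\cap J}$ if $I\cup J=\Delta_L$ and zero otherwise. The constituents of $\Ind_{P_J^-}^L\Sp_{I'}$ are the $\Sp_I$ with $I\cap J=I'$.

\begin{lem}\label{sep}
Let $\psi\neq1$ be a character of $T$ and $\sigma$ a constituent of $\Ind_{B^-}^L\psi$. Then $H^1(L,\sigma)=0$.
\end{lem}
\begin{proof}
We use induction on $|\Delta_L|$ and the facts (A1)--(A3) of the appendix. The case of a torus is clear. Suppose $\sigma$ is not a twist of $\St$. Then it embeds in $\Ind_{P_J^-}^L\sigma'$ for some $J\neq\Delta_L$ and some constituent $\sigma'$ of $\Ind_{B^-}^{L_J}\psi$. The quotient has no trivial constituent, so $H^1(L,\sigma)$ embeds in $H^1(L_J,\sigma')=0$. Now let $\sigma=\St\otimes\psi$. If $|\Delta_L|\ge2$ we apply (A3). If $|\Delta_L|=1$, then $H^1(L,\Ind_{B^-}^L\psi)=0$ by (A1) and $H^2(L,\psi)=0$ by (A2).
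\end{proof}

\subsection{The Steinberg block}\label{stb}

We compute the projective objects of the pro-category of $\cC_L$.

Let $\Lbar:=\Lambda_1/\varpi$. We write $\fa_\alpha$ and $\fa_J$ also for the images of these ideals in $\Lbar$. For $J\subseteq\Delta_L$ and $\sigma\in\cC_L$, set
$$e_J(\sigma):=(\Ord_{P_J}\sigma)_{N^-_\varnothing\cap L_J}.$$
By \S\ref{prel}, the functor $e_J$ is exact. It is one-dimensional on $\Sp_J$ and zero on the other simple objects. So it is represented by a projective cover $\cP_J$ of $\Sp_J$ in the pro-category.

We have $\cP_\varnothing=\Ind_{B^-}^L\Lbar$, and $e_J(\Ind_{B^-}^LU)=U$ for every $J$. Let $\iota_J:\cP_J\to\cP_\varnothing$ be the map given by $1\in\Lbar=e_J(\cP_\varnothing)$.

\begin{thm}\label{proj}
For all $I,J\subseteq\Delta_L$, the map $e_I(\iota_J):\Hom(\cP_I,\cP_J)\to\Lbar$ is injective with image $\fa_{J\setminus I}$.
\end{thm}
\begin{proof}
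These maps turn composition into multiplication. We argue by induction on $r:=|\Delta_L|$, the case $r=0$ being clear.

\noindent
Step 1: We treat all pairs except $(I,J)=(\varnothing,\Delta_L)$.\\
Any exact functor with the same values as $e_I$ on simple objects is isomorphic to $e_I$. On $\cP_\varnothing$ such an isomorphism is $\Lbar$-linear, so it preserves ideals.

If $J\neq\Delta_L$, then by adjunction $\iota_J$ is induced from the corresponding map for $L_J$. Since $e_I\circ\Ind_{P_J^-}^L\cong e_{I\cap J}$, the induction hypothesis applies.

Let $J=\Delta_L$ and $I\ne\varnothing$, and put $I':=\Delta_L\setminus I$. By adjunction, taking $N_{I'}^-$-coinvariants transforms $\iota_{\Delta_L}$ into the map $\iota_{I'}$ for $L_{I'}$. Since $e_I\cong e_\varnothing\circ(\cdot)_{N_{I'}^-}$, the induction hypothesis applies again.

\noindent
Step 2: We treat $H:=\Hom(\cP_\varnothing,\cP_{\Delta_L})$ when $r\ge3$.\\
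For $\varnothing\neq I\neq\Delta_L$, composition through $\cP_I$ defines a map
$$c_I:\fa_{\Delta_L}=\fa_{\Delta_L\setminus I}\otimes_{\Lbar}\fa_I\longrightarrow H.$$
The equality holds because the two ideals involve disjoint sets of variables. The composite of $c_I$ with $H\to\Lbar$ is the inclusion. By associativity, $c_I=c_{I'}$ if $I\subseteq I'$. As $r\ge3$, the proper nonempty subsets of $\Delta_L$ form a connected poset, so all the $c_I$ agree.

By (A3), $\St$ is not a quotient of the radical of $\cP_{\Delta_L}$. So $H$ is topologically generated by the images of the $c_I$ and by $\m H$, where $\m$ is the maximal ideal of $\End(\cP_{\Delta_L})=\Lbar$. By Nakayama's lemma, $c_I$ is surjective, as required.

\noindent
Step 3: We treat $H$ when $r=1$ or $2$.\\
Let $\cI$ be the injective hull of $\St$ in the ind-category. It represents $\sigma\mapsto e_\varnothing(\sigma)^\vee$. The resulting map $\Ind_{B^-}^L\Lbar^\vee\to\cI$ becomes, under $e_J$, the dual of $e_\varnothing(\iota_J)$. It factors through
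$$\cI':=\Ind_{B^-}^L\Lbar^\vee\Big/\sum_\alpha\Ind_{P_\alpha^-}^L\Lbar^\vee[\fa_\alpha],$$
and $e_J(\cI')=\fa_J^\vee$. We must show that $\cI'\to\cI$ is bijective. By Step 1 its kernel and cokernel have only trivial constituents. Since $H^0(L,\cI)=0$, it suffices to show $H^0(L,\cI')=H^1(L,\cI')=0$.

Put $U_J:=\Lbar^\vee[\sum_{\alpha\in J}\fa_\alpha]$. Then $\cI'$ has a resolution with $\Ind_{P_J^-}^LU_J$ in degree $-|J|$, as one checks by applying the $e_I$. Since $p>n$, the module $U_J$ is acyclic for the centre of $L_J$, with invariants $k$. By (A1) we obtain a spectral sequence
$$E_1^{-a,b}=\bigoplus_{|J|=a}H^b(L_J^{\rm ad},k)\Longrightarrow H^{b-a}(L,\cI').$$
The row $b=0$ is exact, and the rows $b=1,2$ vanish by (A2). For $r=1$ we are done. For $r=2$ there remains the space of classes in $H^3(L^{\rm ad},k)$ that vanish on both subgroups $L'_\alpha\cong\SL_2$. If $L^{\rm ad}$ is a product of two groups $\PGL_2$, it is zero by the K\"unneth formula. If $L^{\rm ad}$ is $\PGL_3$, it is zero by Lemma \ref{gl3}.
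\end{proof}

Write $\Lbar=\Lbar'\hot\widehat\bigotimes_{\alpha\in\Delta_L}\Lbar_\alpha$ with $\Lbar_\alpha:=k[[t_\alpha,z_\alpha]]$. The following corollary contains Theorem \ref{second}.

\begin{cor}\label{block}
The functor $\bigoplus_Je_J$ is an equivalence from $\cC_L$ to the category of modules of finite length over
$$\Lbar'\hot\widehat\bigotimes_{\alpha\in\Delta_L}\begin{pmatrix}\Lbar_\alpha&(t_\alpha,z_\alpha)\\ \Lbar_\alpha&\Lbar_\alpha\end{pmatrix}.$$
Every object of $\cC_L$ is a subquotient of $\Ind_{B^-}^LU$ for some finite-dimensional $U$.
\end{cor}
\begin{proof}
The object $\bigoplus_J\cP_J$ is a projective generator, and Theorem \ref{proj} computes its endomorphism ring. It also shows that each $\cP_J$ embeds in $\cP_\varnothing$.
\end{proof}

\subsection{Construction of $\Pi(\rhobar)$}

We define the representation of Theorem \ref{main} and compute it in three cases.

Fix $\nu$ and put
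$$\Mbar:=\cM_\nu/\varpi,\qquad\Mbar_\alpha:=\ker\big(\Mbar\to H^0(\Xbar_\alpha,\cL_\nu)\big).$$
Let $V:=\Mbar^\vee$ and $V^\alpha:=(\Mbar/\Mbar_\alpha)^\vee\subseteq V$. The torus $T$ acts on $V=\bigoplus_\psi V_\psi$ through the characters $\widetilde\psi$. Its action on $V^\alpha$ extends to $L_\alpha/L'_\alpha$.

\begin{definit}
We set
$$\widetilde\Pi(\rhobar)_\nu:=\Ind_{B^-}^GV\Big/\sum_{\alpha\in\Delta}\Ind_{P_\alpha^-}^GV^\alpha,\qquad\Pi(\rhobar)_\nu:=\widetilde\Pi(\rhobar)_\nu[\m_R].$$
\end{definit}

Both representations are direct sums over $\psi$. Applying $e_J$, one finds that the multiplicity of $\Ind_{P^-}^G(\Sp_J\otimes\psi)$ in $\Pi(\rhobar)_\nu$ is
\begin{equation}\label{mult}
\dim_k\Big(\bigcap_{\alpha\in J}\Mbar_{\alpha}\Big)_\psi\otimes_Rk,
\end{equation}
the empty intersection being $\Mbar$. In particular $\Pi(\rhobar)_\nu$ has finite length. In the examples there is a single field $K$, of degree $f$, and Lemma \ref{nu} applies.

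\begin{ex}\label{exgen}
If the $\chibar_i$ are distinct, each $X_\psi$ is a closed subscheme of $\Spec R$ and $\cL$ is trivial. If moreover no ratio $\chibar_i\chibar_j^{-1}$ equals $\omega$, then $\Pi(\rhobar)=\bigoplus\Ind_{B^-}^G\psi$, with one summand for each stable flag. For $K=\Qp$ this is the socle of the representation $\Pi(\rhobar)^{\ord}\otimes(\omega^{n-1}\circ\det)$ of \cite{BH}.
\end{ex}

\begin{ex}\label{exst}
Suppose that $\omega$ has order at least $n$ and that $\rhobar$ has diagonal $(1,\omega^{-1},\dots,\omega^{1-n})$. Let $c_\alpha\in H^1(\Gamma,\omega)=K^\times\otimes k$, for $\alpha\in\Delta$, be the extension classes. We describe the summand $\psi=1$. The only equations are the $r_{i,i+1}$. So the ring of $\Xbar_1$ is a power series ring over the completed tensor product of the rings
$$k[[s_0,\dots,s_f,x_0,\dots,x_f]]\Big/\Big(\sum_js_j(c_{\alpha,j}+x_j)\Big)\qquad(\alpha\in\Delta),$$
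in which $\fa_\alpha=(s_0,\dots,s_f)$. Hence $\bigcap_{\alpha\in J}\Mbar_\alpha=\fa_J\Mbar$, and its fibre at $\m_R$ is $\bigotimes_{\alpha\in J}(K^\times\otimes k)/kc_\alpha$.

So the summand has socle $\St$. It contains $\Sp_J$ with multiplicity $\prod_{\alpha\in J}m_\alpha$, where $m_\alpha=f$ if $c_\alpha\neq0$ and $m_\alpha=f+1$ otherwise. Its module under Corollary \ref{block} determines each subspace $kc_\alpha$.
\end{ex}

\begin{ex}
Let $n=2$ and let $\rhobar$ be scalar. Then $R$ is the completion of the space of $(f+1)$-tuples of matrices. The scheme $X$ is the pullback of the total space of $\mathfrak b^{\oplus(f+1)}$ over $\mathbb P^1$, where $\mathfrak b\cong\cO\oplus\cO(-1)^2$ is the universal Borel subalgebra \cite[\S3]{Sn}. The graded module of sections of $\cL=\cO(f)$ is generated in degree $0$, because $H^1(\mathbb P^1,\cO(a-2))=0$ for $a\ge1$. So $\Pi(\rhobar)$ is a direct sum of $f+1$ copies of an irreducible principal series. For $K=\Qp$ this matches the multiplicity two of \cite[Thm.\ 4.8]{CG}.
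\end{ex}

\section{Local-global compatibility}\label{lg}

We prove a local criterion, and check its hypotheses on patched spaces of automorphic forms.

\subsection{The global setting}\label{set}

We define the minimal level and the eigenspace $\pi$.

Let $F/F^+$ and $\mathbf G$ be as in the introduction; $\mathbf G$ is the unitary group of a hermitian space over $F$. For each split place $v$ we choose a place $\tilde v$ of $F$ above it. We identify $\mathbf G(F^+_v)$ with $\GL_n(F_{\tilde v})$ and write $\rbar_v$ for the restriction of $\rbar$ at $\tilde v$.

We call $\rbar$ \emph{modular and ordinary} if it is unramified at the inert places and is the reduction of the Galois representation of a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_n(\mathbb A_F)$ that is ordinary at $p$. This follows from the condition of the same name in \cite[\S4.4]{BH}. From now on we assume (i)--(iii) of Theorem \ref{main}, and we take $\rhobar=\rbar_p$.

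Let $\Sigma_0$ be the set of places $v\nmid p$ where $\rbar$ ramifies. For $v\in\Sigma_0$, the minimally ramified lifts of $\rbar_v$ are parametrized by a power series ring $R_v^{\min}$ in $n^2$ variables \cite[\S2.4.4]{CHT}. They all have the same restriction to inertia, monodromy included. Let $\tau_v$ be a lattice in the Schneider--Zink type attached to this restriction. It is a representation of $\GL_n(\cO_{F_{\tilde v}})$ with the following properties \cite[Thm.\ 3.7]{Sh}. It occurs once in every irreducible representation of the given inertial type. Any irreducible representation containing it has the same inertial type, except that the monodromy may be smaller. Ranks can only drop under reduction, so a lift of $\rbar_v$ of the latter kind is minimally ramified.

Let $U^p=\prod_{v\nmid p}U_v$ with every $U_v$ hyperspecial, and let $\tau:=\bigotimes_{v\in\Sigma_0}\tau_v$. For an $\cO$-module $A$, put
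$$S(\tau,A):=\Hom_{U^p}\big(\tau,C^\infty(\mathbf G(F^+)\backslash\mathbf G(\mathbb A^\infty_{F^+}),A)\big).$$
Let $\m$ be the maximal ideal attached to $\rbar$ in the Hecke algebra at the split unramified places, normalized as in \cite[\S4.2]{BH}. We define
$$\pi:=S(\tau,k)[\m].$$
If $\rbar$ is unramified away from $p$, then $\tau$ is trivial. Since $[F(\zeta_p):F]>n$, the group $\mathbf G(F^+)$ has no element of order $p$, and no auxiliary level is needed.

\subsection{A local criterion}\label{loc}

We give conditions under which the ordinary part of a representation of $G$ is $\widetilde\Pi(\rhobar)_\nu$.

Let $\Pi$ be a locally admissible representation of $G$ over $k$, with a commuting action of $R$ for which $\m_R$ acts locally nilpotently. Fix $\psi$ and $J\subseteq\Delta_\psi$. The space $(\Ord_{P_J}\Pi)^{L'_{J,0}}$ carries commuting actions of $L_{J,0}/L'_{J,0}$ and of the spherical Hecke operators of $L_J$. Through the Satake transform, $\psi$ defines a maximal ideal of the algebra they generate, with completion $\Lambda_\psi/(\varpi,t_J)$ \cite[\S2]{He}. We let $\cH_{\psi,J}(\Pi)$ be the dual of the generalized eigenspace at this ideal. Thus $\cH_{\psi,\varnothing}(\Pi)=(\Ord_B\Pi)_\psi^\vee$.

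Put $P=P_{\Delta_\psi}$ and $L=L_{\Delta_\psi}$. We use the notation of \S\ref{stb}, identifying $\Lbar$ with $\Lambda_\psi/\varpi$ by twisting. Consider the right exact functor
$$\mathbb M(\sigma):=\Hom_L(\sigma\otimes\psi,\Ord_P\Pi)^\vee$$
on the pro-category of $\cC_L$. For $I\subseteq J\subseteq\Delta_\psi$, let $\cW_{I,J}$ be the image of $\cP_I$ in $\cP_\varnothing/t_J$.

\begin{lem}\label{sph}
We have $\mathbb M(\cW_{J,J})\cong\cH_{\psi,J}(\Pi)$ as modules over $R\hot\Lambda_\psi$.
\end{lem}
\begin{proof}
By adjunction and twisting we may work in $L_J$ with $\psi=1$. The generalized eigenspace is represented by the completion $\cW$ of the universal spherical module. The fibre of $\cW$ at the maximal ideal of $\Lbar/t_J$ is the compact induction of the trivial representation of $L_{J,0}$, specialized at the Hecke eigenvalues of $\Ind_{B^-}^{L_J}1$. By \cite[\S4]{Ab} it has finite length, with the same composition factors as $\Ind_{B^-}^{L_J}1$. So $\cW$ lies in the pro-category of $\cC_{L_J}$, and each $e_I(\cW)$ is cyclic over $\Lbar/t_J$.

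Among the $\Sp_I$, only the trivial representation has a spherical vector \cite[\S7]{He}. So $\cW$ is a quotient of $\cP_J$. The spherical function defines a map $\cW\to\cP_\varnothing/t_J$, which is surjective on $e_J$. Its image is therefore $\cW_{J,J}$. By Theorem \ref{proj}, each $e_I(\cW_{J,J})$ is free of rank one over $\Lbar/t_J$. Hence $\cW\cong\cW_{J,J}$.
\end{proof}

\begin{thm}\label{local}
Assume that the following hold for all $\psi$ with values in a finite extension of $k$ and all $J\subseteq\Delta_\psi$:
\begin{enumerate}
\item[\rm(a)] $\cH_{\psi,\varnothing}(\Pi)\cong(\cM_\nu/\varpi)_\psi$ over $R\hot\Lambda_\psi$;
\item[\rm(b)] $\cH_{\psi,J}(\Pi)$ is finitely generated over $R\hot\Lambda_\psi$. If it is nonzero, it is Cohen--Macaulay of dimension $d-\sum_{\alpha\in J}f_\alpha$, and the sequence formed by $t_{\Delta_\psi\setminus J}$ and $(z_\alpha)_{\alpha\in J}$ is regular on it.
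\end{enumerate}
Then there is an essential $R$-linear injection $\widetilde\Pi(\rhobar)_\nu\hookrightarrow\Pi^{\ord}$. Its image contains every subrepresentation of $\Pi$ that is a subquotient of some $\Ind_{B^-}^GU$ with $\dim U<\infty$. If no $K_v$ is $\Qp$, it is an isomorphism.
\end{thm}
\begin{proof}
We may enlarge $k$ when needed. In Steps 1 to 4 we fix $\psi$. We write $\cH_J:=\cH_{\psi,J}(\Pi)$ and $M_J:=\mathbb M(\cP_J)$, so that $M_\varnothing=\Mbar_\psi$.

\noindent
Step 1: We compare two complexes.\\
Fix $J$. Let $\cP_\bullet$ and $\cW_\bullet$ be the complexes having $\cP_I$ and $\cW_{I,J}$ respectively in homological degree $|I|$, for $I\subseteq J$. The differentials are the signed inclusions.

Under Corollary \ref{block}, both are tensor products over the roots. Let $p^1_\alpha\subseteq p^0_\alpha$ be the two columns of the matrix ring attached to $\alpha$. For $\alpha\in J$, the factor of $\cP_\bullet$ is $[p^1_\alpha\to p^0_\alpha]$, and that of $\cW_\bullet$ is $[p^1_\alpha/t_\alpha p^0_\alpha\to p^0_\alpha/t_\alpha p^0_\alpha]$. So $\cP_\bullet\to\cW_\bullet$ is a quasi-isomorphism. We also see that $t_{J\setminus I}$ is a regular sequence on $\cW_{I,I}$, with quotient $\cW_{I,J}$.

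We claim that $L_i\mathbb M(\cW_{J,J})=0$ for $i>0$, and that $\mathbb M(\cP_\bullet)\to\mathbb M(\cW_\bullet)$ is a quasi-isomorphism. We use induction on $J$. For $I\subsetneq J$, the object $\cW_{I,J}$ is $\mathbb M$-acyclic, by the induction hypothesis, Lemma \ref{sph} and (b). This gives a distinguished triangle
$$\big(\tau_{\ge1}L\mathbb M(\cW_{J,J})\big)[\,|J|\,]\longrightarrow\mathbb M(\cP_\bullet)\longrightarrow\mathbb M(\cW_\bullet).$$
The homology of the first term lies in degrees $>|J|$, and that of the other two in degrees $\le|J|$. So the first term vanishes, which proves the claim.

\noindent
Step 2: We show that $M_J\to M_\varnothing$ is injective, with image $\bigcap_{\alpha\in J}M_\alpha$.\\
The terms of $\mathbb M(\cW_\bullet)$ are sums of the modules $\cH_I/t_{J\setminus I}$. These are zero or Cohen--Macaulay of dimension $\delta:=d-\sum_{\alpha\in J}f_\alpha$. For $\alpha\in J$, multiplication by $z_\alpha$ is homotopic to zero on $\cW_\bullet$, so it kills the homology.

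Suppose there is homology in positive degree. Let $\mathfrak p$ be a minimal prime of its support, of dimension $\delta-c$. It contains all the $z_\alpha$ with $\alpha\in J$. By (b), the terms with $|I|>c$ vanish at $\mathfrak p$. So the complex localized at $\mathfrak p$ has length at most $c$, its nonzero terms have depth $c$, and its homology in positive degrees has finite length. By the acyclicity lemma \cite[I.1.8]{PS} this homology is zero, a contradiction.

By Step 1, the complex
$$0\to M_J\to\bigoplus_{\alpha\in J}M_{J\setminus\{\alpha\}}\to\cdots\to M_\varnothing$$
is therefore exact. The assertion follows by induction on $J$.

\noindent
Step 3: We show that $M_\alpha=(\Mbar_\alpha)_\psi$ for $\alpha\in\Delta_\psi$.\\
Put $M:=M_\varnothing$, $M':=(\Mbar_\alpha)_\psi$ and $\delta:=d-f_\alpha$. Both $M_\alpha$ and $M'$ contain $\fa_\alpha M$.

By Proposition \ref{geom}(ii), the associated primes of $M/M'$ have dimension $\delta$. The module $M'/\fa_\alpha M$ is supported on the image of $D\cap\Xbar_\alpha$, so it has dimension at most $\delta-2$.

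By Steps 1 and 2, $M/M_\alpha$ is the cokernel of the injection $\cH_\alpha\to M/t_\alpha$ between Cohen--Macaulay modules of dimension $\delta$. So its associated primes have dimension at least $\delta-1$. The module $M_\alpha/\fa_\alpha M$ is a quotient of $\cH_\alpha/z_\alpha$, so it has dimension at most $\delta-1$.

Comparing dimensions, both $M_\alpha\to M/M'$ and $M'\to M/M_\alpha$ are zero.

\noindent
Step 4: We construct the injection.\\
Let $\Pi_\psi\subseteq\Ord_P\Pi$ be the sum of all subrepresentations lying in $\cC_L\otimes\psi$. Applying $e_J$ to the counit $\Ind_{B^-}^LV_\psi\to\Pi_\psi$, twisted by $\psi^{-1}$, gives the dual of $M_J\to M_\varnothing$. By Steps 2 and 3, this dual is surjective with kernel $\sum_{\alpha\in J}V_\psi^\alpha$. Hence
$$\Pi_\psi=\Ind_{B^-}^LV_\psi\Big/\sum_{\alpha\in\Delta_\psi}\Ind_{P_\alpha^-}^LV_\psi^\alpha,$$
and $\Ind_{P^-}^G\Pi_\psi$ is the summand of $\widetilde\Pi:=\widetilde\Pi(\rhobar)_\nu$ indexed by $\psi$.

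By \S\ref{prel}, each irreducible subrepresentation of this summand is induced from a subrepresentation of $\Pi_\psi$. So the map $\Ind_{P^-}^G\Pi_\psi\to\Pi$ given by adjunction is injective. Summands with different $\psi$ have no common constituent, so $\widetilde\Pi$ embeds in $\Pi$.

By adjunction and the definition of $\Pi_\psi$, we have
\begin{equation}\label{lands}
\text{every map }\Ind_{P^-}^G(\sigma\otimes\psi)\to\Pi\text{ with }\sigma\in\cC_L\text{ has image in }\widetilde\Pi.
\end{equation}
By \S\ref{prel}, a subquotient of $\Ind_{B^-}^GU$ is a direct sum of representations of this form. This proves the statement about the image. In particular $\widetilde\Pi$ contains the socle of $\Pi^{\ord}$, so the injection is essential.

\noindent
Step 5: We prove surjectivity when no $K_v$ is $\Qp$.\\
Otherwise $\Pi/\widetilde\Pi$ contains an irreducible subquotient of a principal series. So there is a nonzero map $\Ind_{P_J^-}^G\psi\to\Pi/\widetilde\Pi$, for some $\psi$ and some $J\subseteq\Delta_\psi$. By Lemma \ref{exact}(i), it corresponds to a line of character $\psi$ in $\Ord_{P_J}\Pi/\Ord_{P_J}\widetilde\Pi$. By the same lemma, $\Ord_{P_J}\widetilde\Pi$ is a direct sum, over characters $\psi'$, of quotients of $\Ind_{B^-}^{L_J}V_{\psi'}$.

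Consider the extension of this line by $\Ord_{P_J}\widetilde\Pi$. Cohomology commutes with direct limits, and by Lemma \ref{sep} the summands with $\psi'\ne\psi$ do not contribute to the extension class. So the line is the image of a subrepresentation of $\Ord_{P_J}\Pi$ lying in $\cC_{L_J}\otimes\psi$. Inducing this subrepresentation to $G$ contradicts \eqref{lands}.
\end{proof}

\subsection{The patched module}\label{patch}

We recall the output of patching and establish three properties of its ordinary parts.

Let $\tau'$ be the $\cO$-dual of $\tau$, composed with $g\mapsto{}^tg^{-1}$. By the Gelfand--Kazhdan theorem, $\tau[1/p]$ and $\tau'[1/p]$ have the same multiplicity in each irreducible smooth representation of $\prod_{v\in\Sigma_0}\GL_n(F_{\tilde v})$. We patch the spaces attached to $\tau$ and $\tau'$ simultaneously.

Under our hypotheses the image of $\Gal(\overline F/F(\zeta_p))$ is adequate, so Taylor--Wiles sets $Q_N$ exist (\cite{Th}, \cite[\S7]{Th2}). At a place of $Q_N$, the level is a subgroup of a standard maximal parahoric subgroup, defined by a condition on the determinant of one diagonal block. The space to be patched is a direct summand, cut out by unramified Hecke operators and by double cosets of diagonal matrices at $Q_N$. We impose no deformation condition at $p$, and the minimal condition at $\Sigma_0$.

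The construction of \cite[\S2]{CEG}, carried out with an ultrafilter as in \cite[\S3]{GN}, gives the following.
\begin{itemize}
\item A ring $R_\infty=R[[y_1,\dots,y_h]]$, where the $y_i$ include coordinates on the rings $R_v^{\min}$.
\item A power series ring $S_\infty$ over $\cO$, of dimension $1+d^0+h$, with a map to $R_\infty$.
\item A locally admissible representation $\Pi_\infty$ of $G$ on an $\cO$-torsion module, with a commuting action of $R_\infty$. Its dual is finitely generated and projective over $S_\infty[[G_0]]$. The part killed by the augmentation ideal of $S_\infty$ is $S(\tau,E/\cO)_\m$, and $\Pi_\infty[\m_{R_\infty}]=\pi$.
\item A similar representation $\Pi'_\infty$ for $\tau'$. The Hecke operators at $\Sigma_0$ act on $\Pi_\infty\oplus\Pi'_\infty$.
\end{itemize}
Moreover, take the vectors fixed by a compact open subgroup of $G$ and killed by an open ideal of $S_\infty$. For suitable $N$, this space is isomorphic to the corresponding space of framed automorphic forms of level $Q_N$, compatibly with $R_\infty$ and with any given finite set of Hecke operators. We call this the \emph{approximation property}.

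As a representation of $L_{J,0}$, the space $\Ord_{P_J}\Pi_\infty$ is a direct summand of $\Pi_\infty^{N_{J,0}}$. So its dual is finitely generated and projective over $S_\infty[[L_{J,0}]]$. In particular,
$$M_\infty:=(\Ord_B\Pi_\infty)^\vee\quad\text{and}\quad M'_\infty:=(\Ord_B\Pi'_\infty)^\vee$$
are finite free over $S_\infty[[T_1]]$. Likewise $\cH_{\psi,J}(\Pi_\infty[\varpi])$ is finite free over a power series ring of dimension $d+h-\sum_{\alpha\in J}f_\alpha$.

\begin{lem}\label{supp}
\textup{(i)} The modules $M_\infty$ and $M'_\infty$ are maximal Cohen--Macaulay over $\Rt[[y]]$.\\
\textup{(ii)} The module of $T_1$-coinvariants of $\cH_{\psi,J}(\Pi_\infty[\varpi])$ is supported on the preimage, in $\Spec(R_\infty\hot\Lambda_\psi)$, of the image of $X^0_{\psi,J}$.
\end{lem}
\begin{proof}
(i) Hecke operators act semisimply on ordinary classical forms. If $T$ acts on an eigenform by $\psi'=\otimes\psi'_{v,i}$, its Galois representation at $v|p$ has a stable flag with graded pieces $\psi'_{v,i}\varepsilon^{1-i}$ \cite[\S2]{Ge}. So at each level $Q_N$ the kernel of the map onto $\Rt$ acts by zero. By the approximation property, it kills $M_\infty$ and $M'_\infty$. The dimensions agree by Proposition \ref{geom}.

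(ii) This module is patched from the reductions of spaces of classical forms of weight zero. These forms are $P_J$-ordinary, transform under $L_{J,0}$ by the Teichm\"uller lift of $\psi$, and have Hecke eigenvalues lifting those of $\psi$. Over $\cO$, the Satake transform identifies the completed Hecke algebra of $L_J$ with the quotient of $\Lambda_\psi$ on which $\widetilde\psi|_{T_1}=1$.

So an eigenform gives a smooth character $\psi'$ lifting $\psi$, and its local component $\pi_p$ is a constituent of $\Ind_{B^-}^G\psi'$. It is the generic constituent, because the base change to $\GL_n/F$ is cuspidal. Let $\sigma$ be the generic constituent of $\Ind_{B^-}^{L_J}\psi'$. Then $\pi_p$ is a constituent of $\Ind_{P_J^-}^G\sigma$. Taking the slope zero part of the Jacquet module along $P_J$ is exact, and sends $\Ind_{P_J^-}^G\sigma$ to $\sigma$. So the $P_J$-ordinary part of $\pi_p$ is $\sigma$.

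Thus $\sigma$ is both generic and, up to twist, spherical. Hence $\sigma=\Ind_{B^-}^{L_J}\psi'$ is irreducible. It follows that $\psi'\circ\alpha^\vee\neq1$ for $\alpha\in J$, that $\pi_p$ is ordinary with character $\psi'$, and that the Hecke action is semisimple. As in (i), the eigenform defines a point of $X_\psi$, and this point lies in $X^0_{\psi,J}$. We conclude by the approximation property.
\end{proof}

\begin{lem}\label{rank}
The module $M_\infty$ has generic rank one on every irreducible component of $\Spec\Rt[[y]]$.
\end{lem}
\begin{proof}
These components correspond to the connected components $X'$ of the normal schemes $X_\psi$. Choose a strictly dominant algebraic character $\lambda$ of $T$ that lifts $\psi$ on $T_0$. By Proposition \ref{geom}(i), the locus $\widetilde\psi|_{T_0}=\lambda$ in $X'[1/p]$ is nonempty and of pure dimension $d^0$. Its points are crystalline \cite[Lem.\ 3.1.4]{GG}, and their flags are determined by the Galois representations. The crystalline lifting space of this weight also has dimension $d^0$ \cite{Ki}. So the image of our locus is a union of its irreducible components. They consist of ordinary, hence potentially diagonalizable, representations.

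By \cite[Thm.\ 4.4.1]{BLGGT}, under (i)--(iii) the representation $\rbar$ has a cuspidal automorphic lift lying on prescribed components of the local lifting spaces at $p$ and $\Sigma_0$, and unramified elsewhere, provided the components at $p$ are potentially diagonalizable with regular weights. We prescribe one of the above components at $p$ and the minimal components at $\Sigma_0$. The automorphic representation obtained is ordinary \cite[\S2.1]{BLGGT}. It descends to $\mathbf G$, where it occurs with multiplicity one \cite[Thms.\ 5.4, 5.9]{La}.

It defines a point $x$ of $\Spec\Rt[[y]]$ outside $D$, so $x$ lies only on the component given by $X'$. By Hida's control theorem \cite[\S2]{Ge}, the fibre of $M_\infty$ at $x$ is dual to the corresponding space of classical ordinary eigenforms. This space is a line, because the type $\tau$ and the ordinary vector each occur once. So the generic rank is at most one. It is nonzero because the support of $M_\infty$ is a union of components.
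\end{proof}

\begin{lem}\label{dual}
There is a perfect pairing $M_\infty\times M'_\infty\to S_\infty[[T_1]]$ for which $\Rt[[y]]$ is self-adjoint.
\end{lem}
\begin{proof}
Let $\varpi_v$ be a uniformizer of $K_v$. For $m\ge1$, let $I_m\subseteq G_0$ be the subgroup of elements $g$ such that, at each $v|p$,
$$g_{ii}\equiv1\bmod\varpi_v^m,\qquad g_{ij}\equiv0\bmod\varpi_v^{m(i-j)}\quad(i>j).$$
The invariants of $T\cap I_m$ in $\Ord_B$ are the ordinary part of the $I_m$-invariants \cite{Em}. Let $U$ be the level which is $I_m$ at $p$, the Taylor--Wiles level at $Q_N$, and $U_v$ elsewhere.

Choose an orthogonal basis of the hermitian space. Conjugating the matrix entries defines an automorphism $c$ of $\mathbf G$ over $F^+$. There is $\eta\in\mathbf G(\mathbb A^\infty_{F^+})$ such that $\theta(g):=\eta^{-1}c(g)\eta$ preserves $U$ and, at each split place, has the form $g\mapsto a^{-1}\,{}^tg^{-1}a$ with $a$ diagonal. Indeed, take $a=\mathrm{diag}(\varpi_v^{-mi})_i$ at $v|p$. At $Q_N$, take for $a$ the block scalar matrix that conjugates the transposed parahoric subgroup back to the original one. At the other split places take $a=1$. At an inert place, $U_v$ is the stabilizer of a lattice that is self-dual up to a scalar, and this lattice is isometric to its conjugate.

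For forms $\phi,\phi'$ of level $U$ and types $\tau,\tau'$, put
$$\langle\phi,\phi'\rangle:=\sum_{x\in\mathbf G(F^+)\backslash\mathbf G(\mathbb A^\infty_{F^+})/U}\frac{\langle\phi(x),\phi'(c(x)\eta)\rangle}{|\mathbf G(F^+)\cap xUx^{-1}|}.$$
The denominators are prime to $p$, so this pairing is perfect over $\cO$. The adjoint of $[UgU]$ is $[U\theta(g)^{-1}U]$. So the double cosets of diagonal matrices at the split places outside $\Sigma_0$ are self-adjoint. These include the unramified Hecke operators, the diamond operators, and the operators at $p$ and $Q_N$.

The pairing thus restricts to a perfect pairing between the summands being patched. These are free over the group algebra of the finite $p$-group $H$ of diamond operators at $p$ and $Q_N$. The formula $\sum_{g\in H}\langle\phi,g\phi'\rangle g^{-1}$ defines a perfect $\cO[H]$-bilinear pairing.

By the approximation property, a pairing as in the statement exists modulo each open ideal of $S_\infty[[T_1]]$. The sets of these pairings are finite and nonempty, so their inverse limit is nonempty.
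\end{proof}

\subsection{The global theorem}\label{final}

We check the hypotheses of Theorem \ref{local} for $\Pi:=\Pi_\infty[\varpi,y_1,\dots,y_h]$.

\begin{proof}[Proof of Theorem \ref{main}]
Step 1: We prove (a).\\
Put $M:=M_\infty/(y)$ and $M':=M'_\infty/(y)$. By Lemmas \ref{supp} and \ref{rank}, $M$ is maximal Cohen--Macaulay over $\Rt$ and invertible on $\Omega$. Duality for Cohen--Macaulay modules commutes with quotients by regular sequences, so Lemma \ref{dual} gives $M'\cong M^*$. By Proposition \ref{rigid}, it remains to show $M[1/p]\cong M'[1/p]$. This is trivial if $\Sigma_0$ is empty.

In general, the compact inductions of $\tau[1/p]$ and $\tau'[1/p]$ are finitely generated projective representations with the same irreducible quotients. So the first is a direct summand of a power of the second. This gives finitely many Hecke operators
$$h_a:M[1/p]\to M'[1/p],\qquad h'_a:M'[1/p]\to M[1/p],\qquad\sum_ah'_ah_a=1.$$
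Each $h'_ah_a$ is integral over the Bernstein centre. By local-global compatibility at $\Sigma_0$ and \cite{HM}, the Bernstein centre acts through $(\widehat\bigotimes_vR_v^{\min})[1/p]$. So it acts on $M[1/p]$ by scalars, and $h'_ah_a$ is algebraic over $E$.

Now $\End(M)[1/p]$ is a product of domains. In each factor some $h'_ah_a$ is nonzero, hence invertible. On the corresponding summand, $h_a$ is a split injection between torsion-free modules of rank one, hence an isomorphism. So $M\cong\cM_\nu$ for some $\nu$, and $(\Ord_B\Pi)^\vee=M/\varpi$ is as required.

\noindent
Step 2: We prove (b).\\
The module $\cH_{\psi,J}(\Pi_\infty[\varpi])$ is zero or Cohen--Macaulay of dimension $d+h-\sum_{\alpha\in J}f_\alpha$. Consider the sequence made of the $y_i$, the $z_\alpha$ for $\alpha\in J$, and a regular system of parameters of $k[[T_1]]/t_J$ containing $t_{\Delta_\psi\setminus J}$. Its length is
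$$h+|J|+(d-d^0)-\sum_{\alpha\in J}f_\alpha.$$
By Lemma \ref{supp}(ii) and Proposition \ref{geom}(iii), the quotient by this sequence has dimension at most $d^0-|J|$. So the sequence is regular. Dividing by the $y_i$ gives (b).

\noindent
Step 3: We conclude.\\
Both steps are compatible with enlarging $E$, so Theorem \ref{local} applies to $\Pi$. Since $\Pi[\m_R]=\pi$, taking the $\m_R$-torsion gives all the assertions.
\end{proof}

\begin{rem}\label{last}
(i) Suppose that $p$ is totally split and that each $\rbar_v$ is generic in the sense of \cite{BH}, not necessarily on inertia. By Example \ref{exgen}, the theorem says that $\pi^{\ord}$ has the same socle as $\bigotimes_v\Pi(\rbar_v)^{\ord}\otimes(\omega^{n-1}\circ\det)$. The other constituents of this tensor product do not embed in $S(\tau,k)_\m$, which is injective as a representation of $G_0$. By the argument of Pa\v sk\=unas \cite[Cor.\ 4.3.7]{BH}, the injection extends uniquely to the tensor product, and by uniqueness the extension is killed by $\m$. This is \cite[Thm.\ 4.4.7]{BH} at minimal level, with all multiplicities equal to $1$.\\
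(ii) In particular, when some $K_v$ is $\Qp$, the injection of Theorem \ref{main} is not onto in general. Only Step 5 of Theorem \ref{local} fails in that case. It is natural to ask whether the rest of $\pi^{\ord}$ comes, as in \cite{BH}, from the Levi subgroups with blocks $\GL_2(\Qp)$.
\end{rem}

\appendix

\section{Some results on cohomology in low degrees}

We collect the facts on the cohomology of smooth representations over $k$ that are used in section \ref{reps}. This cohomology can be computed with continuous cochains. For reductive groups it commutes with direct limits, as one sees on the building. Recall that $p>\max(n,3)$ and $\zeta_p\notin K_v$.
\begin{enumerate}
\item[(A1)] We have $H^*(L,\Ind_{P_J^-}^L\sigma)=H^*(L_J,\sigma)$. This follows from Shapiro's lemma and the vanishing of $H^i(N_J^-,k)$ for $i>0$, which reduces to the case of the group $\Qp$.
\item[(A2)] For $m\le n$, the groups $H^1$ and $H^2$ of $\SL_m(K_v)$ and of $\PGL_m(K_v)$ with coefficients in $k$ vanish. Indeed $\SL_m(K_v)$ is perfect, and its continuous central extensions are governed by the roots of unity of $K_v$ \cite{Mo}.
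\item[(A3)] If $|\Delta_L|\ge2$, then $H^1(L',\St)=0$. This is a special case of \cite[Thm.\ 1.8]{CDHN}, which states that for $p\ge5$ there is no extension between $\Sp_I$ and $\Sp_J$ when $I$ and $J$ differ by at least two elements. Hence $H^1(L,\St\otimes\psi)=0$ for every character $\psi$ of $L$.
\end{enumerate}

\begin{lem0}\label{gl3}
Let $K$ be a $p$-adic field with $p\ge5$ and $\zeta_p\notin K$. A class in $H^3(\PGL_3(K),k)$ that vanishes on the two standard subgroups $\SL_2(K)$ is zero.
\end{lem0}
\begin{proof}
Inflation to $L:=\GL_3(K)$ is injective. Let $c$ be the inflated class, and $\alpha,\beta$ the simple roots. Since $p$ is odd, we have
$$H^*(L_\alpha,k)=H^*(\PGL_2(K),k)\otimes\textstyle\bigwedge^*\Hom(L_\alpha,k),\qquad H^*(T,k)=\bigwedge^*\Hom(T,k).$$
By (A2) and the hypothesis, $c|_{L_\alpha}$ lies in $\bigwedge^3\Hom(L_\alpha,k)$, and likewise for $\beta$. So $c|_T$ lies in the intersection of these two spaces, which is $\bigwedge^3\Hom(L,k)$. It vanishes on the centre, hence is zero. So $c$ vanishes on $L_\alpha$ and on $L_\beta$.

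The complex $k\to\Ind_{P_\alpha^-}^L1\oplus\Ind_{P_\beta^-}^L1\to\Ind_{B^-}^L1$ resolves $\St$. By (A1) it gives a spectral sequence $E_1^{a,b}\Rightarrow H^{a+b-2}(L,\St)$, whose columns $a=0,1,2$ are
$$H^*(L,k),\qquad H^*(L_\alpha,k)\oplus H^*(L_\beta,k),\qquad H^*(T,k).$$
We have $c\in E_2^{0,3}$. By (A3), the differential $d_2:E_2^{0,3}\to E_2^{2,2}$ is injective.

This spectral sequence maps to the analogous one, denoted $\widetilde E$, for the groups made discrete and for spaces of arbitrary functions. The columns of $\widetilde E$ have the same description, because the unipotent radicals are nilpotent and uniquely divisible. By Suslin's theorem \cite[Thm.\ 3.4]{Su}, the relative homology of the pair of discrete groups $(\GL_m(K),\GL_{m-1}(K))$ vanishes in degrees $<m$ and is the Milnor group $K_m^M(K)$ in degree $m$. This group is $p$-divisible for $m\ge2$, since $\zeta_p\notin K$ \cite{Mo}.

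For $m=3$ this gives $\widetilde E_2^{0,3}=0$. For $m=2$ it shows that the discrete $H^2$ of $L_\alpha$ is $\bigwedge^2\Hom(L_\alpha,k)$, as is the continuous one. The same holds for $L_\beta$ and $T$. So $E_2^{2,2}\to\widetilde E_2^{2,2}$ is bijective. Therefore $d_2(c)=0$, and $c=0$.
\end{proof}

\end{document}
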